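\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tN}{\mathsf N}
\newcommand{\tR}{\mathsf R}
\newcommand{\sd}{\mathsf{sd}}
\newcommand{\cs}{\mathsf{cs}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rs}{{\upharpoonright}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{Coincidence of hierarchies of total functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{domains, representations of the reals, Kleene-Kreisel functionals, dimension, PCF}

\begin{abstract}
Normann proved that the extensional hierarchy of functionals over the reals agrees with the intensional hierarchy based on signed digits exactly when the topologies induced on the Kleene-Kreisel functionals by the continuous real-valued maps are zero-dimensional. Schr\"oder proved that from type 2 on they are not. We will show that their dimension is exactly one.

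We then construct a computable representation of the reals by functionals of type 2 for which the two hierarchies coincide at all finite types. They have the same topologies and the same computable elements, and these elements are all definable in PCF. Up to equivalence, no other continuous representation gives coincidence at all types over $\N$ and $\R$. Every continuous representation of type 1 fails at or below level 3, while the discontinuous representation by arbitrary Cauchy sequences gives the extensional functionals at all types over $\R$.
\end{abstract}

\maketitle

\section{Introduction}

A functional program may treat the reals as a primitive datatype, or it may work with names for reals that are built from the natural numbers. The first choice leads to the {\em extensional hierarchy} $Ct^E_\R(k)$, where each level consists of all continuous real-valued maps on the level below. The second leads to an {\em intensional hierarchy}, where a functional is admitted only if it is induced by a continuous operation on names. When the names are streams of signed binary digits, we get the hierarchy $Ct^I_\R(k)$.

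Bauer, Escard\'o and Simpson \cite{BES} proved that these two hierarchies agree for $k\le 2$, and asked what happens further up. Let $\mathcal R(Ct_\N(k))$ be the space of Kleene-Kreisel functionals of type $k$, with the topology induced by the continuous real-valued maps. The main theorem of Normann \cite{N05} is that
$$Ct^I_\R(k+1)=Ct^E_\R(k+1)\quad\Longleftrightarrow\quad \mathcal R(Ct_\N(k))\text{ is zero-dimensional.}$$
Schr\"oder showed first that $Ct_\N(2)$ is not regular \cite{S09}, and then that the right-hand side is false for every $k\geq 2$ \cite{S12}. So the hierarchies differ from level 3 on. This leaves a question on each side of the equivalence.
\begin{center}
{\em What is the dimension, and can other names restore the coincidence?}
\end{center}

We will answer both. For $k\ge2$, the space $\mathcal R(Ct_\N(k))$ has dimension exactly 1, in each of the three classical senses (Theorem \ref{th.dim}).

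The second question has a positive answer. We still name a real by a Cauchy sequence of rationals, but we store the fact that the sequence converges in the continuity of a functional of type 2. This gives a total, computable map $\delta:Ct_\N(2)\to\R$. Our main result, Theorem \ref{th.main}, says that the intensional hierarchy based on $\delta$ is the extensional hierarchy at every type over $\N$ and $\R$, without any hypothesis. Moreover, every computable functional over the reals has a $\delta$-name definable in sequential PCF. For signed digits, it was shown in \cite{BES} that parallel primitives can be avoided at second-order types.

The choice of $\delta$ is forced: a continuous representation by functionals of any type gives coincidence at all these types if and only if it is equivalent to $\delta$ (Theorem \ref{th.unique}). Even if we only consider types over $\R$, a representation cannot have all three of the following properties:
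\begin{itemize}
\item it is continuous;
\item its names are of type 1;
\item its hierarchy is the extensional one.
\end{itemize}
This is Theorem \ref{th.one}. Any two of the properties can be combined. Signed digits have the first two, $\delta$ has the first and the third, and we will prove that Cauchy sequences without moduli have the last two (Theorem \ref{th.cs}).

Several of our tools are adapted from earlier work. Oversteegen and Tymchatyn \cite{OT} proved that almost zero-dimensional separable metric spaces have dimension at most one; see \cite{LP,AD} for other proofs. In Theorem \ref{th.dim} a countable network has to replace the countable base, and the use of semicontinuity in the proof is familiar from Kadec norms \cite{AD}. The coding behind $\delta$ is modelled on Schr\"oder's retraction of $Ct_\N(2)$ onto an Erd\H os-like space \cite{S12}. Averaging over names is in the spirit of Milutin's averaging operators \cite{Pe} and of the probabilistic constructions in \cite{N05,N09}. The case of real functions in Theorem \ref{th.cs} goes back to \cite{BH,Zi}, and our proof is a version of Brattka's technique for controlling limits \cite{Br}.

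\subsection*{Organization}
Section \ref{s.back} contains the definitions and the known results that we need. We determine the dimension in Section \ref{s.dim} and prove the coincidence theorem in Section \ref{s.main}. Section \ref{s.char} shows that $\delta$ is unique and that type 2 is necessary, and Section \ref{s.cs} treats Cauchy sequences without moduli. Two remaining problems are stated in Section \ref{s.disc}. The appendix contains the proof of an approximation lemma used in Section \ref{s.char}.

\section{Background}\label{s.back}

Our domains are $\omega$-algebraic and bounded complete. We refer to \cite{LN,N05} for the continuous functionals and to \cite{We,S02} for computable analysis.

The {\em types} are generated from the base types $\tN$ and $\tR$ by $\to$. Each type has the form $\sigma_1\to\cdots\to\sigma_m\to\beta$ with $m\ge0$ and $\beta$ a base type, and we say that it {\em ends in} $\beta$. An {\em $\tN$-type} is a type in which $\tR$ does not occur, and an {\em $\tR$-type} is one in which $\tN$ does not occur. The pure types are given by $\beta_0=\beta$ and $\beta_{k+1}=\beta_k\to\beta$.

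\begin{defi}
Let $Ct(\tN)=\N$ and $Ct(\tR)=\R$. Let $Ct(\sigma\to\tau)=Ct(\tau)^{Ct(\sigma)}$ be the exponential in the category of sequential spaces. A {\em Kleene-Kreisel space} is a finite product, in this category, of spaces $Ct(\kappa)$ where $\kappa$ is an $\tN$-type.
\end{defi}

We have $Ct(\tN_k)=Ct_\N(k)$ and $Ct(\tR_k)=Ct^E_\R(k)$ by \cite[Proposition 2.9]{N05}. All these spaces are hereditarily Lindel\"of. They have standard admissible representations by elements of $\N^\N$, which we will call {\em codes}, and {\em computable} will always refer to codes. Evaluation and currying are computable, and a map is continuous if and only if it is computable from some oracle. The convergent sequence $\bar\N=\N\cup\{\infty\}$ has the codes $0^n1^\omega$ and $0^\omega$, and is a retract of $Ct_\N(1)$.

For an $\tN$-type $\kappa$, let $N(\kappa)$ be the domain of type $\kappa$ over $\N_\bot$. An element is {\em total} if it gives a number on all total arguments. The total elements form a dense, upward closed set $\bar N(\kappa)$. There is a quotient map $t\mapsto[t]$ from $\bar N(\kappa)$ onto $Ct(\kappa)$ that commutes with application and identifies exactly the consistent elements. If $t$ is total and effective, then $[t]$ is computable.

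\begin{defi}
A {\em naming} $\gamma$ is a domain $X_\gamma$ with a partial map from $X_\gamma$ onto $\R$. We define domains $I^\gamma(\sigma)$, sets $Ct^\gamma(\sigma)$ and a relation $t\Vdash x$, read ``$t$ is a name for $x$'', as follows.
\begin{itemize}
\item $I^\gamma(\tN)=\N_\bot$, $Ct^\gamma(\tN)=\N$, and each number names itself.
\item $I^\gamma(\tR)=X_\gamma$, $Ct^\gamma(\tR)=\R$, and $t\Vdash x$ if the partial map sends $t$ to $x$.
\item $I^\gamma(\sigma\to\tau)$ is the function domain $I^\gamma(\sigma)\to I^\gamma(\tau)$. For a function $F:Ct^\gamma(\sigma)\to Ct^\gamma(\tau)$, we let $t\Vdash F$ if $s\Vdash x$ implies $t(s)\Vdash F(x)$. The set $Ct^\gamma(\sigma\to\tau)$ consists of the functions that have a name.
\end{itemize}
We give $Ct^\gamma(\sigma)$ the quotient topology from its set of names.
\end{defi}

At an $\tN$-type, the names for $x$ are the total $t$ with $[t]=x$. The signed digit naming $\sd$ uses the domain of finite and infinite sequences $ab_1b_2\cdots$ with $a\in\Z$ and $b_i\in\{-1,0,1\}$, where an infinite sequence names $a+\sum b_i2^{-i}$. Then $Ct^\sd(\tR_k)$ is the space $Ct^I_\R(k)$ of \cite{N05}.

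We write $\gamma\le\gamma'$ if some Scott continuous map $X_\gamma\to X_{\gamma'}$ sends each $\gamma$-name for a real to a $\gamma'$-name for the same real. If also $\gamma'\le\gamma$, the namings are {\em equivalent}. Equivalent namings give the same hierarchy, since the two translations extend to function types by composition.

\begin{defi}
A {\em representation of type $m$} is a surjection $\gamma:B\to\R$ with $B\subseteq Ct_\N(m)$. We view it as the naming on $N(\tN_m)$ in which a total $t$ with $[t]\in B$ names $\gamma[t]$. It is {\em continuous} if $t\mapsto\gamma[t]$ is continuous on the set of names.
\end{defi}

By coding digits as numbers, $\sd$ is equivalent to a continuous representation of type 1.

For a Kleene-Kreisel space $K$, let $\mathcal R(K)$ be $K$ with the topology whose open sets are the sets $f^{-1}[O]$, where $f:K\to\R$ is continuous and $O$ is open. This space is completely regular, Hausdorff and hereditarily Lindel\"of.

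\begin{prop}\label{known}\hfill
\begin{itemize}
\item[a)] {\em (Normann \cite{N00})} If $\kappa$ is an $\tN$-type and $x\in Ct(\kappa)$ is computable, then $x=[t]$ for some total, PCF-definable $t$.
\item[b)] {\em (Normann \cite[Proposition 2.10]{N05})} A continuous map from an upward closed subset of a domain $X$ to $\N$ extends to a continuous map $X\to\N_\bot$.
\item[c)] {\em (Schr\"oder \cite{S12})} $\mathcal R(Ct_\N(k))$ is not zero-dimensional for $k\geq2$, and $Ct^\sd(\tR_3)\neq Ct(\tR_3)$.
\item[d)] {\em (See \cite{En})} In a regular, hereditarily Lindel\"of Hausdorff space we have $\dim\le\ind=\Ind$, and $\dim=0$ implies $\ind=0$.
\end{itemize}
\end{prop}

The next lemma is essentially due to Grilliot \cite{Gr}; compare \cite[Section 3.2]{N05}.

\begin{lem}\label{l.gri}
Let $K$ be a Kleene-Kreisel space. There is a computable map $(n,x)\mapsto x_{[n]}$ from $\bar\N\times K$ to $K$ with $x_{[\infty]}=x$ and with the following property. Uniformly in $n\in\N$, there are a finite list of computable points $e_{n,0},\ldots,e_{n,d_n}$ and a computable map $c_n:K\to\{0,\ldots,d_n\}$ such that $x_{[n]}=e_{n,c_n(x)}$.
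\end{lem}

\begin{proof}
On $\N$ let $i_{[n]}=\min\{i,n\}$, and treat products coordinatewise. At a function type let $F_{[n]}(y)=(F(y_{[n]}))_{[n]}$. This is computable on $\bar\N\times K$ by currying. For finite $n$, the functional $F_{[n]}$ is determined by the finite table $i\mapsto c_n(F(e_{n,i}))$. Each possible table $T$ gives a computable functional $y\mapsto e_{n,T(c_n(y))}$, and these functionals form the new list.
\end{proof}

We will also use the following standard consequence of density.

\begin{lem}\label{l.net}
Let $k\ge1$. For a compact $p\in N(\tN_k)$ let $P_p=\{[t]\;;\;t\text{ is total and }p\sqsubseteq t\}$. Each $P_p$ is a countable intersection of clopen subsets of $Ct_\N(k)$, and every open set is a union of sets $P_p$.
\end{lem}

\begin{proof}
The last statement holds because $t\mapsto[t]$ is continuous and onto. Write $p$ as the join of finitely many step functions $b_i\mapsto n_i$. If $x\in P_p$, then
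$$x([y])=n_i\quad\text{for all $i$ and all total } y\sqsupseteq b_i.$$
Conversely, assume that $x=[t]$ satisfies these conditions. If $b\sqsupseteq b_i$ is compact and $t(b)$ is defined, we extend $b$ to a total $y$ and get $t(b)=t(y)=n_i$. So $t$ and $p$ are consistent, and $x=[t\sqcup p]\in P_p$. Each condition defines a clopen set, and countably many of them suffice since the space is hereditarily Lindel\"of.
\end{proof}

\section{The dimension}\label{s.dim}

\begin{thm}\label{th.dim}
Let $k\ge2$ and $K=Ct_\N(k)$. Then $\mathcal R(K)$ has a base of open sets whose boundaries embed into the Cantor space, and
$$\ind\mathcal R(K)=\Ind\mathcal R(K)=\dim\mathcal R(K)=1.$$
\end{thm}

\begin{proof}
The first statement gives $\ind\le1$, and the second then follows from Proposition \ref{known} c) and d).

Let $O$ be open in $\mathcal R(K)$ and let $z\in O$. Choose a continuous $f:K\to[0,1]$ with $f(z)=0$ and $f=1$ outside $O$. Choose $n_0$ such that $f(z_{[i]})\le\frac14$ for $i\ge n_0$, and let
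$$\nu_n(x)=\max_{n_0\le i\le n_0+n}f(x_{[i]}),\qquad \nu(x)=\max_{n_0\le i\le\infty}f(x_{[i]}).$$
The functions $\nu_n$ are locally constant and increase to $\nu$. We have $f\le\nu$ and $\nu(z)\le\frac14$.

The function $\nu$ is continuous. Indeed, if $x_j\to x_\infty$, then $(i,j)\mapsto f((x_j)_{[i]})$ is continuous on the compact metrizable space $\bar\N\times\bar\N$. Hence its maximum over $i\geq n_0$ is continuous in $j$.

We will compare $\nu$ with a threshold that is raised a little each time the argument is seen to leave one of the sets from Lemma \ref{l.net}. Enumerate these sets as $P_0,P_1,\ldots$, and write $P_j=\bigcap_nO_{j,n}$, where the sets $O_{j,n}$ are clopen and decrease with $n$. Let $\chi_j$ and $\chi_{j,n}$ be the characteristic functions of the complements of $P_j$ and $O_{j,n}$, and let
$$s_n=\tfrac12+\sum_{j\le n}2^{-j-3}\chi_{j,n},\qquad s=\tfrac12+\sum_{j\in\N}2^{-j-3}\chi_j .$$
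The functions $s_n$ are locally constant and increase to $s$, and $s\le\frac34$. Let
\begin{align*}
U&=\bigcup_n\{x\;;\;\nu(x)<s_n(x)\text{ and }\nu_i(x)\le s_i(x)\text{ for all }i\le n\},\\
V&=\bigcup_n\{x\;;\;\nu_n(x)>s_n(x)\}.
\end{align*}
Both sets are open in $\mathcal R(K)$. We have $z\in U$, and $U\subseteq O$ since $f\le\nu<\frac34$ on $U$. The two sets are disjoint: if $n$ witnesses that $x\in U$, then $\nu_i(x)\le\nu(x)<s_n(x)\le s_i(x)$ for $i>n$. Thus the boundary of $U$ is contained in $S=K\setminus(U\cup V)$, which we consider as a subspace of $\mathcal R(K)$.

\smallskip
\noindent{\em Claim:} Each $P_j\cap S$ is clopen in $S$.

Let $x\in S$. Since $x\notin V$, we have $\nu_n(x)\le s_n(x)$ for all $n$, so $\nu(x)\le s(x)$. Since also $x\notin U$, we have $\nu(x)\ge s_n(x)$ for all $n$. So $\nu=s$ on $S$, that is,
$$2^{-j-3}\chi_j=\nu-\tfrac12-\sum_{i\ne j}2^{-i-3}\chi_i\quad\text{on }S.$$
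Each $\chi_i$ is lower semicontinuous on $\mathcal R(K)$, while $\nu$ is continuous. So the left side is lower semicontinuous and the right side is upper semicontinuous. Hence $\chi_j$ is continuous on $S$, which proves the claim.

\smallskip
By the claim and Lemma \ref{l.net}, the sets $P_j\cap S$ form a countable base of clopen sets for the Hausdorff space $S$. Hence $S$ embeds into the Cantor space.
\end{proof}

\section{The coincidence theorem}\label{s.main}

\subsection{The statement}

\begin{thm}\label{th.main}
There is a computable surjection $\delta:Ct_\N(2)\to\R$ such that for every type $\sigma$:
\begin{itemize}
\item[a)] $Ct^\delta(\sigma)=Ct(\sigma)$ as topological spaces. In particular, $Ct^\delta(\tR_k)=Ct^E_\R(k)$ for all $k$.
\item[b)] An element of $Ct(\sigma)$ is computable if and only if it has an effective $\delta$-name, and then it has a total, PCF-definable $\delta$-name.
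\end{itemize}
\end{thm}

We first define $\delta$ and show that real-valued maps on Kleene-Kreisel spaces can be lifted through it. We then average over the liftings. This gives a computable map from a Kleene-Kreisel space onto each $Ct(\sigma)$, and these maps carry the induction on types.

\subsection{Lifting and averaging}

Let $D=Ct_\N(2)$. Let $\mathcal C$ be the set of convergent sequences $q$ of rationals. A code for $q$ consists of $q$ and any {\em modulus} $M$, meaning that $|q_n-q_{n'}|\le2^{-k}$ whenever $n,n'\ge M(k)$. Fix a computable bijection $\theta:\N\to\Q$. For $q\in\mathcal C$ and $\alpha\in\N^\N$, let
$$\Phi_q(\alpha)=\begin{cases}
\theta^{-1}(q_n)&\text{if $\alpha$ begins with }0,n,\\
1&\text{if $\alpha$ begins with }(k+1)\,0^n\,(m+1)\text{ and }|q_n-q_{n+m}|>2^{-k},\\
0&\text{otherwise.}
\end{cases}$$
If $\alpha$ begins with $(k+1)\,0^{M(k)}$, the value is $0$. So $q\mapsto\Phi_q$ is a computable map from $\mathcal C$ to $D$. It is essential that $\Phi_q$ does not depend on the modulus used to compute it.

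\begin{lem}\label{l.delta}
There is a computable $\delta:D\to\R$ with $\delta(\Phi_q)=\lim q$ for all $q\in\mathcal C$.
\end{lem}

\begin{proof}
Given $\Phi\in D$, let $a_n=\theta(\Phi(0\,n\,0^\omega))$. We say that $\Phi$ {\em passes test $l$} if, whenever $k\le l$ and $n+m\le l$,
\begin{itemize}
\item $\Phi((k+1)\,0^\omega)=0$, and
\item if $\Phi((k+1)\,0^n\,(m+1)\,0^\omega)=0$, then $|a_n-a_{n+m}|\le2^{-k}$.
\end{itemize}
This is decidable, and if $\Phi$ fails one test, it fails all later ones. Let $a'_0=a_0$. For $l>0$, let $a'_l=a_l$ if $\Phi$ passes test $l$, and let $a'_l=a'_{l-1}$ otherwise.

Given $k$ and a code for $\Phi$, we will find $n$ such that $|a'_l-a'_n|\le2^{-k}$ for all $l\ge n$. If $\Phi((k+1)\,0^\omega)\ne0$, the sequence $a'$ is constant from $k$ on. Otherwise the code gives an $n\ge k$ such that $\Phi$ vanishes on all extensions of $(k+1)\,0^n$. If $\Phi$ fails test $n$, then $a'$ is constant from $n$ on. If it passes, then $a'_n=a_n$, and each later $a'_l$ equals some $a_{n+m}$ such that $\Phi$ passes test $n+m$. Then $|a_n-a_{n+m}|\le2^{-k}$.

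Thus $\delta(\Phi)=\lim a'_l$ exists and is computable. Each $\Phi_q$ passes all tests.
\end{proof}

In the next two lemmas, $K$ is a Kleene-Kreisel space. With the notation from Lemma \ref{l.gri}, let $J=\{(n,i)\;;\;i\le d_n\}$. For $f\in\R^K$ let
$$B_f=\{b\in\Z^J\;;\;|b(n,i)-2^nf(e_{n,i})|\le1\text{ for all }(n,i)\in J\}.$$

\begin{lem}\label{l.lift}
There is a computable map $(f,b)\mapsto t_{f,b}\in D^K$, defined for $f\in\R^K$ and $b\in B_f$, such that $\delta\circ t_{f,b}=f$. In particular, every continuous $f:K\to\R$ has the form $\delta\circ t$ with $t$ continuous, and $t$ may be taken computable if $f$ is.
\end{lem}

\begin{proof}
Let $q_n(x)=2^{-n}b(n,c_n(x))$, so that $|q_n(x)-f(x_{[n]})|\le2^{-n}$. Given codes for $f$ and $x$, compute $f(x_{[\infty]})$ with precision $\epsilon$. This reads only finitely many digits, say $n'$, of the code $0^\omega$ for $\infty$. Then $|f(x_{[n]})-f(x)|\le2\epsilon$ for all $n\ge n'$. Hence $q(x)$ converges to $f(x)$, and we can compute a modulus for it.

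So $(f,b,x)\mapsto q(x)$ is a computable map into $\mathcal C$, and we let $t_{f,b}(x)=\Phi_{q(x)}$. Finally, $B_f$ is nonempty, and it has a computable element when $f$ is computable.
\end{proof}

\begin{lem}\label{l.av}
There is a computable map $\Av_K:\R^{(D^K)}\times\R^K\to\R$ such that $\Av_K(\phi,f)=v$ whenever $\phi(t)=v$ for all $t$ with $\delta\circ t=f$.
\end{lem}

\begin{proof}
For $y\in\R$, the weights $\max\{0,1-|y-m|\}$ with $m\in\Z$ form a probability distribution on $\Z$. Let $\mu_f$ be the product of these distributions for $y=2^nf(e_{n,i})$, taken over all $(n,i)\in J$. This measure is concentrated on the compact set $B_f$, and we let
$$\Av_K(\phi,f)=\int_{B_f}\phi(t_{f,b})\,d\mu_f(b).$$
The required property follows from Lemma \ref{l.lift}.

To see that the map is computable, let codes for $\phi$ and $f$ and a rational $\epsilon>0$ be given. We can compute a product $Z\subseteq\Z^J$ of finite sets with $B_f\subseteq Z$, and we can enumerate cylinders whose union is $Z\setminus B_f$. Run the algorithm for $\phi(t_{f,b})$ on all finite parts of $b$. This enumerates further cylinders that cover $B_f$, each with a rational that is within $\epsilon$ of $\phi(t_{f,b})$ for all $b\in B_f$ in the cylinder.

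Since $Z$ is compact, a search finds finitely many of the enumerated cylinders that cover $Z$. From these we get a rational-valued function on $Z$ that depends on finitely many coordinates and is within $\epsilon$ of the integrand on $B_f$. Its integral is a finite sum of finite products of weights, and so it is computable from $f$.
\end{proof}

\subsection{The induction on types}

Let $\sigma^*$ be the $\tN$-type obtained from $\sigma$ by replacing $\tR$ with $\tN_2$, and let $K(\sigma)=Ct(\sigma^*)$. Note that $I^\delta(\sigma)=N(\sigma^*)$. For $\sigma=\sigma_1\to\cdots\to\sigma_m\to\beta$ we write
$$\vec K=\prod_iK(\sigma_i),\qquad\vec X=\prod_iCt(\sigma_i),$$
and we identify $K(\sigma)$ with $K(\beta)^{\vec K}$ and $Ct(\sigma)$ with $Ct(\beta)^{\vec X}$.

\begin{prop}\label{p.cover}
There are computable maps $r_\sigma:K(\sigma)\to Ct(\sigma)$, with $r_\tN$ the identity and $r_\tR=\delta$, that have the following properties. Here $\vec r=\prod_ir_{\sigma_i}:\vec K\to\vec X$.
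\begin{itemize}
\item[i)] If $h\in K(\sigma)$ and $F:\vec X\to Ct(\beta)$ is any function with $r_\beta\circ h=F\circ\vec r$, then $F=r_\sigma(h)$. In particular, $F$ is continuous.
\item[ii)] Every continuous map $g$ from a Kleene-Kreisel space to $Ct(\sigma)$ has the form $r_\sigma\circ\hat g$ with $\hat g$ continuous, and $\hat g$ may be taken computable if $g$ is.
\item[iii)] There is a computable $A_\sigma:\R^{K(\sigma)}\times Ct(\sigma)\to\R$ such that $A_\sigma(\phi,x)=v$ whenever $\phi$ is constantly $v$ on $r_\sigma^{-1}(x)$.
\item[iv)] If $\beta=\tN$, then $x\mapsto x\circ\vec r$ is a computable section of $r_\sigma$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $\sigma$. The base types are the case $m=0$, where $\vec K$ and $\vec X$ have one point. Applying the operators $A_{\sigma_i}$ to one variable at a time, we get a computable $\vec A:\R^{\vec K}\times\vec X\to\R$ such that $\vec A(\phi,\vec x)=v$ whenever $\phi$ is constantly $v$ on $\vec r^{\,-1}(\vec x)$.

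\smallskip
\noindent{\em Case 1:} $\beta=\tR$.

Let $r_\sigma(h)(\vec x)=\vec A(\delta\circ h,\vec x)$. Then i) is immediate. For ii), apply Lemma \ref{l.lift} to the map $(z,\vec k)\mapsto g(z)(\vec r(\vec k))$ and curry the result. This gives $\hat g$ with $\delta\circ\hat g(z)=g(z)\circ\vec r$, so $r_\sigma(\hat g(z))=g(z)$ by i).

For iii), let $A_\sigma(\phi,x)=\Av_{\vec K}(\phi,x\circ\vec r)$. By i), every $t$ with $\delta\circ t=x\circ\vec r$ lies in $r_\sigma^{-1}(x)$, so Lemma \ref{l.av} applies.

\smallskip
\noindent{\em Case 2:} $\beta=\tN$.

Let $r_\sigma(h)(\vec x)=h(\vec k)$, where $\vec k$ is chosen as follows. If $\sigma_i$ ends in $\tN$, then $k_i$ is the image of $x_i$ under the section from iv). If $\sigma_i$ ends in $\tR$, then $k_i$ is the constant zero functional.

Let $h$ and $F$ be as in i). Then $F(\vec x)=\vec A(h,\vec x)$, so $F$ is a continuous map into $\N$. If $\sigma_i$ ends in $\tR$, then scalar multiplication connects each element of $Ct(\sigma_i)$ to zero by a path, so $F$ does not depend on $x_i$. Hence $r_\sigma(h)(\vec x)=F(\vec r(\vec k))=F(\vec x)$, which proves i).

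Now iv) follows from i). For ii) let $\hat g(z)=g(z)\circ\vec r$, and for iii) let $A_\sigma(\phi,x)=\phi(x\circ\vec r)$.
\end{proof}

By ii), the map $r_\sigma$ is onto, and each computable point has a computable preimage. Since $\bar\N$ is a retract of $Ct_\N(1)$, ii) also shows that convergent sequences lift through $r_\sigma$. As $Ct(\sigma)$ is sequential, $r_\sigma$ is a quotient map.

\begin{proof}[Proof of Theorem \ref{th.main}]
By induction on $\sigma$, we show that $Ct^\delta(\sigma)=Ct(\sigma)$ as sets, and that there are total, PCF-definable maps $u_\sigma,\ell_\sigma:N(\sigma^*)\to N(\sigma^*)$ such that:
\begin{enumerate}
\item if $t\Vdash x$, then $u_\sigma(t)$ is total and $r_\sigma[u_\sigma(t)]=x$;
\item if $h$ is total, then $\ell_\sigma(h)\Vdash r_\sigma[h]$.
\end{enumerate}
At the base types we use the identity. Let $\sigma=\sigma_1\to\cdots\to\sigma_m\to\beta$ with $m\ge1$. By the induction hypothesis, $t\Vdash F$ means that $F$ is a function $\vec X\to Ct(\beta)$ and that $t(s_1)\cdots(s_m)\Vdash F(\vec x)$ whenever $s_i\Vdash x_i$ for all $i$.

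Let
$$u_\sigma(t)(k_1)\cdots(k_m)=t(\ell_{\sigma_1}(k_1))\cdots(\ell_{\sigma_m}(k_m)).$$
Suppose that $t\Vdash F$. By (2) for the types $\sigma_i$, the element $u_\sigma(t)$ is total and $r_\beta\circ[u_\sigma(t)]=F\circ\vec r$. Proposition \ref{p.cover} i) gives $F=r_\sigma[u_\sigma(t)]$. This proves (1), and also that $Ct^\delta(\sigma)\subseteq Ct(\sigma)$.

The map $(h,\vec k)\mapsto r_\sigma(h)(\vec r(\vec k))$ from $K(\sigma)\times\vec K$ to $Ct(\beta)$ is computable, so it has a computable lifting through $r_\beta$. By Proposition \ref{known} a), the curried form of this lifting is $[L]$ for some total, PCF-definable $L$. Let
$$\ell_\sigma(h)(s_1)\cdots(s_m)=L(h)(u_{\sigma_1}(s_1))\cdots(u_{\sigma_m}(s_m)).$$
If $h$ is total and $s_i\Vdash x_i$ for all $i$, then by (1) for the types $\sigma_i$, the right side is a name for $r_\sigma[h](\vec x)$. This proves (2). Since $r_\sigma$ is onto, every element of $Ct(\sigma)$ has a name. The maps $u_\sigma$ and $\ell_\sigma$ are built by composition from total, PCF-definable maps, so the induction is complete.

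By (1), the map that sends a name to the element it names is continuous into $Ct(\sigma)$. Conversely, suppose that the names for the elements of $O\subseteq Ct(\sigma)$ form a relatively open set. By (2), the set $\{h\;;\;r_\sigma[h]\in O\}$ is open in $\bar N(\sigma^*)$. Since $h\mapsto r_\sigma[h]$ is a quotient map, $O$ is open. This proves a).

If $t$ is an effective name for $x$, then $x=r_\sigma[u_\sigma(t)]$ is computable. If $x$ is computable, it has a computable preimage under $r_\sigma$. So $x=r_\sigma[h]$ for some total, PCF-definable $h$, and $\ell_\sigma(h)$ is a total, PCF-definable name for $x$. This proves b).
\end{proof}

\section{A characterization}\label{s.char}

The following lemma is proved in the appendix.

\begin{lem}\label{l.max}
If $\gamma$ is a continuous representation of any type, then $\gamma\le\delta$.
\end{lem}

\begin{thm}\label{th.unique}
For a continuous representation $\gamma$ of any type, the following are equivalent:
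\begin{itemize}
\item[i)] $Ct^\gamma(\sigma)=Ct(\sigma)$ for all types $\sigma$.
\item[ii)] $Ct^\gamma(\tN_2\to\tR)=Ct(\tN_2\to\tR)$.
\item[iii)] $\gamma$ is equivalent to $\delta$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly i) implies ii), and iii) implies i) by Theorem \ref{th.main}. If ii) holds, then $\delta$, seen as an element of $Ct(\tN_2\to\tR)$, has a $\gamma$-name. Such a name is a Scott continuous map that sends each total $t$ to a $\gamma$-name for $\delta[t]$. So $\delta\le\gamma$, and Lemma \ref{l.max} gives iii).
\end{proof}

We now show that names of type 2 are needed even if we only consider the pure types over $\R$.

\begin{thm}\label{th.one}
Let $\gamma$ be a continuous representation of type 1 such that $Ct^\gamma(\tR_k)=Ct(\tR_k)$ for $k=1,2$. Then $\gamma$ is equivalent to $\sd$, and so $Ct^\gamma(\tR_3)\neq Ct(\tR_3)$.
\end{thm}

\begin{proof}
A continuous real-valued map on a subset of $\N^\N$ lifts continuously to signed digit sequences \cite[Proposition 4.5]{N05}, and the lifting is induced by a monotone map on finite sequences. Hence $\gamma\le\sd$. By reading the first digit, we get a Scott continuous $b:X_\gamma\to\N_\bot$ such that $b(s)>|x|+1$ whenever $s\Vdash x$.

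For a sequence $\alpha$ of integers, extended by zeros if it is finite, let $f_\alpha:\R\to\R$ satisfy $f_\alpha(n)=\alpha(n)$ for $n\in\N$, be linear on each $[n,n+1]$ and be constant on $(-\infty,0]$. For each finite sequence $w$, choose a $\gamma$-name $t_w$ for $f_w$. For $\alpha\in X_\sd$ and $s\in X_\gamma$ let
$$T(\alpha)(s)=t_{\alpha\rs b(s)}(s),$$
with the value $\bot$ if $b(s)$ is undefined or exceeds the length of $\alpha$. Then $T$ is Scott continuous. If $\alpha$ is infinite, then $T(\alpha)\Vdash f_\alpha$, because $f_\alpha(x)=f_{\alpha\rs n}(x)$ for $n>|x|+1$.

The functional
$$G(f)=f(0)+\sum_{n\ge1}2^{-n}\max\{-1,\min\{1,f(n)\}\}$$
is continuous, so it has a $\gamma$-name $\hat G$. If $\alpha$ is an $\sd$-name for $x$, then $G(f_\alpha)=x$, and so $\hat G(T(\alpha))$ is a $\gamma$-name for $x$. Thus $\sd\le\gamma$. The last statement follows from Proposition \ref{known} c).
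\end{proof}

\section{Cauchy sequences without moduli}\label{s.cs}

Let $\cs$ be the representation of type 1 in which every convergent sequence of rationals names its limit. It is not continuous, and it shows that continuity cannot be dropped from Theorem \ref{th.one}.

\begin{thm}\label{th.cs}
For every $\tR$-type $\sigma$ we have $Ct^\cs(\sigma)=Ct(\sigma)$ as sets.
\end{thm}

\begin{proof}
A {\em string} is a finite sequence of numbers. We identify an infinite sequence $w=(w_n)$ of strings with an element of $\N^\N$, and so with a strict, total element of $N(\tN_1)$. We write $w\to p$ if each initial segment of $p\in\N^\N$ is an initial segment of almost all $w_n$. If $p$ is a code for $x$, we then call $w$ a {\em limit code} for $x$. We will use the following observation.
\begin{itemize}
\item[$(*)$] If a machine computes $p'$ from $p$, then from any $w\to p$ we can compute some $w'\to p'$. The same holds for machines with two inputs.
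\end{itemize}
Indeed, let $w'_n$ be the output produced in $n$ steps on the finite input $w_n$.

By induction on $\sigma$, we prove that $Ct^\cs(\sigma)=Ct(\sigma)$, and that there are Scott continuous translations in both directions between names and limit codes.

A code for a real $x$ is a sequence $p$ of rationals with $|p(i)-x|\le2^{-i}$. Given a limit code $w$ for $x$, take the longest initial segment $v$ of $w_n$ such that $|v(i)-v(j)|\le2^{-i}+2^{-j}$ for all $i,j$. Let $q_n$ be its last term, or $0$ if it is empty. Then $q$ converges to $x$. Conversely, let $q$ converge to $x$. For $i<n$ let $w_n(i)=q_m$, where $m\le n$ is least such that $|q_m-q_{m'}|\le2^{-i}$ for $m\le m'\le n$. For each $i$ this $m$ is eventually constant, and $w$ is a limit code for $x$.

Now consider a type $\sigma\to\tau$. By $(*)$ applied to evaluation, a limit code for $F$ and a limit code for $x$ give a limit code for $F(x)$. With the induction hypothesis, this translates limit codes for $F\in Ct(\sigma\to\tau)$ into names. In particular, each such $F$ has a name.

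Conversely, a name for a function $F:Ct(\sigma)\to Ct(\tau)$ gives, continuously in the name, a Scott continuous map $\phi$ that sends limit codes for $x$ to limit codes for $F(x)$. We must show that $F$ is continuous, and we must obtain a limit code for $F$ continuously from $\phi$.

Let $A\subseteq\N^\N$ be the set of codes for elements of $Ct(\sigma)$, and fix a countable dense set $Q\subseteq A$. A {\em test sequence} is a sequence $w$ such that, for some $p\in Q$, we have $w_n=p\rs n$ for almost all $n$. There are countably many test sequences, and they are all limit codes.

A {\em condition} is a pair $(s,a)$, where $s$ is a finite sequence of strings and $a$ is a string with $|a|\le|s|$. A sequence $w$ {\em meets} $(s,a)$ if it begins with $s$ and all its later terms extend $a$. A condition $(s',a')$ {\em extends} $(s,a)$ if $s'$ begins with $s$, and both $a'$ and the later terms of $s'$ extend $a$. For a number $N$ and a string $b$, we say that $(s,a)$ {\em forces} $(N,b)$ if $\phi(w)_n$ extends $b$ for all $n\ge N$ and all test sequences $w$ that meet $(s,a)$.

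\smallskip
\noindent{\em Claim 1:} If $(s,a)$ forces $(N,b)$ and $w$ is any limit code that meets $(s,a)$, then $\phi(w)_n$ extends $b$ for all $n\ge N$.

The value $\phi(w)_n$ is determined by a finite initial segment $s'$ of $w$, and we may assume that $|s'|\ge|s|$. The limit of $w$ is an element of $A$ that extends $a$, so some $p'\in Q$ extends $a$. Continuing $s'$ with the initial segments of $p'$, we get a test sequence that meets $(s,a)$ and gives the same value. This proves the claim.

\smallskip
\noindent{\em Claim 2:} Let $p\in A$, let $l\in\N$, and let $(s,a)$ be a condition with $a\sqsubseteq p$. Then some extension $(s',a')$ with $a'\sqsubseteq p$ and $|a'|\ge l$ forces a pair $(N,b)$ with $|b|=l$.

Assume not. Let $b_0,b_1,\ldots$ list each string of length $l$ infinitely often, and start with any extension $(s_0,a_0)$ with $a_0\sqsubseteq p$ and $|a_0|\ge l$. Since $(s_i,a_i)$ does not force $(i,b_i)$, there are a test sequence $w$ that meets it and an $n\ge i$ such that $\phi(w)_n$ does not extend $b_i$. Let $s_{i+1}$ be an initial segment of $w$ that is longer than $s_i$ and determines this value, and let $a_{i+1}=p\rs(|a_i|+1)$.

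The union $w^*$ of the $s_i$ satisfies $w^*\to p$, so it is a limit code. But no string of length $l$ is an initial segment of almost all terms of $\phi(w^*)$. This contradiction proves the claim.

\smallskip
Consider a machine that has the forcing relation as an oracle. On input $p\in A$, it searches for a chain of conditions $(s_l,a_l)$, each extending the previous one, such that $a_l\sqsubseteq p$, $|a_l|\ge l$ and $(s_l,a_l)$ forces some $(N_l,b_l)$ with $|b_l|=l$. The search succeeds by Claim 2. The union $w$ of the $s_l$ meets all these conditions, and $w\to p$. By Claim 1, the strings $b_l$ are initial segments of the limit of $\phi(w)$. So the machine computes a code for $F(x)$ from any code for $x$. Hence $F$ is continuous, and one fixed machine computes a code for $F$ from the characteristic function of the forcing relation.

Each instance of the forcing relation is a countable conjunction of conditions on the values $\phi(w)_n$ at test sequences $w$. By checking the first $j$ conjuncts of each of the first $j$ instances, for $j=0,1,\ldots$, we get a sequence of strings that converges to the characteristic function. Each of these strings depends on finitely many values of $\phi$, so the sequence depends Scott continuously on $\phi$. Now $(*)$ gives the required limit code for $F$.
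\end{proof}

\begin{rem}
Theorem \ref{th.cs} does not extend to all types. For example, the characteristic function of a point in $\N^\N$ has a $\cs$-name at the type $\tN_1\to\tR$. Nor does it extend to the topologies, since the quotient topology on $Ct^\cs(\tR)$ is trivial.
\end{rem}

\section{Discussion}\label{s.disc}

Our results locate the cause of the difference between $Ct^I_\R(3)$ and $Ct^E_\R(3)$. A continuous real-valued map on a Kleene-Kreisel space can always be approximated by rationals that depend continuously on the argument. A modulus for these approximations can be computed from a code for the argument, but in general it cannot be chosen continuously in the argument itself. Signed digits require such a choice, while $\delta$ does not.

The proof of Theorem \ref{th.unique} uses a type in which both base types occur. For the pure types over $\R$ alone, we have settled the case of names of type 1, but we have not proved uniqueness in general.

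\begin{prob}
Let $\gamma$ be a continuous representation of type at least 2 such that $Ct^\gamma(\tR_k)=Ct^E_\R(k)$ for all $k$. Must $\gamma$ be equivalent to $\delta$?
\end{prob}

Schr\"oder's theorem compares the two original hierarchies as sets of functionals. Neither that theorem nor ours decides the following.

\begin{prob}
Are $Ct^I_\R(k)$ and $Ct^E_\R(k)$ homeomorphic for some $k\ge3$?
\end{prob}

\section{Appendix}

We prove Lemma \ref{l.max} by a variant of the priority argument in the appendix of \cite{N05}.

\begin{proof}[Proof of Lemma \ref{l.max}]
Let $\gamma$ be of type $m$. Then $m\ge1$, since $\R$ is uncountable. The set $\bar B\subseteq N(\tN_m)$ of names is upward closed. Enumerate all pairs $(p_i,J_i)$ where $p_i$ is compact, $J_i$ is a bounded open interval with rational endpoints, and $\gamma[t]\in J_i$ for all $t\in\bar B$ above $p_i$. By Lemma \ref{l.net}, write $P_{p_i}=\bigcap_nO_{i,n}$, where the sets $O_{i,n}$ are clopen and decrease with $n$.

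For $t\in\bar B$ and $n\in\N$, let $l\le n$ be largest such that
$$\bigcap\{J_i\;;\;i<l\text{ and }[t]\in O_{i,n}\}$$
is nonempty, where the intersection of the empty family is $\R$. Let $q_n(t)$ be the first rational in this open set. Each $q_n$ is locally constant on $\bar B$.

Fix $t\in\bar B$ and $k\in\N$. Since $\gamma$ is continuous, there is an $i$ such that $p_i\sqsubseteq t$ and $J_i$ has length at most $2^{-k}$. For each $j\le i$, either $\gamma[t]\in J_j$ or $[t]\notin P_{p_j}$. Hence there are $n_0>i$ and a neighbourhood $W$ of $t$ in $\bar B$ such that, for all $t'\in W$,
\begin{itemize}
\item $p_i\sqsubseteq t'$, and
\item for each $j\le i$, either $\gamma[t']\in J_j$ or $[t']\notin O_{j,n_0}$.
\end{itemize}
Let $t'\in W$ and $n\ge n_0$. All intervals $J_j$ with $j\le i$ and $[t']\in O_{j,n}$ contain $\gamma[t']$, and $J_i$ is one of them. So $l>i$ in the definition of $q_n(t')$, and $q_n(t')\in J_i$.

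It follows that $q(t)$ converges to $\gamma[t]$. It also follows that $\Phi_{q(t')}$ vanishes on all extensions of $(k+1)\,0^{n_0}$ when $t'\in W$. At an argument that is not of the form $(k+1)\,0^\omega$, the value of $\Phi_q$ depends only on a finite initial segment of the argument and on at most two terms of $q$. Therefore the map
$$(t,\alpha)\mapsto\Phi_{q(t)}([\alpha])$$
is continuous on the upward closed set $\bar B\times\bar N(\tN_1)$. By Proposition \ref{known} b), it extends to a continuous map $N(\tN_m)\times N(\tN_1)\to\N_\bot$. The curried form of this extension sends each $t\in\bar B$ to a total representative of $\Phi_{q(t)}$, which is a $\delta$-name for $\gamma[t]$.
\end{proof}

\end{document}
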